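\documentclass[a4paper,12pt,abstract=true]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dBL}{d_{\mathrm{BL}}^{\circ}}
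\newcommand{\tdBL}{\widetilde d_{\mathrm{BL}}}

\begin{document}

\title{A short proof of the functional delta-method for the bootstrap of
quasi-Hadamard differentiable functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The functional delta-method carries bootstrap consistency from an estimator
over to a differentiable functional of it. Beutner and Z\"ahle established
this for quasi-Hadamard differentiable functionals and weak convergence for
the open-ball $\sigma$-algebra. We give a short, self-contained proof of their
theorem. Differentiability is rewritten as a pointwise inequality, and this
inequality is integrated twice, first over the resampling and then over the
data. No joint limit theorem, continuous mapping theorem or almost sure
representation is needed. The proof gives an explicit bound for the expected
bounded Lipschitz error of the bootstrap and makes it unnecessary to extend the
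derivative beyond the tangent space. It also shows that the almost sure
bootstrap hypothesis of the theorem implies the one in outer probability, a
point which Beutner and Z\"ahle left open.
\end{abstract}

\noindent{\bf Keywords:} Bootstrap; Bounded Lipschitz distance; Functional
delta-method; Lipschitz envelope; Open-ball $\sigma$-algebra; Quasi-Hadamard
differentiability.


\section{Introduction}\label{sec:intro}

The bootstrap of \citet{Efron1979} estimates the law of an estimation error by
resampling. For a plug-in estimator $f(\widehat T_n)$ of $f(\theta)$, its
consistency is usually verified in two stages. One first shows that the
conditional law of $Y_n:=a_n(\widehat T_n^*-\widehat T_n)$ given the data has
the same limit as the law of $X_n:=a_n(\widehat T_n-\theta)$, where
$\widehat T_n^*$ is the resampled estimator and $a_n\to\infty$. The functional
delta-method for the bootstrap then passes this property on to
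$a_n(f(\widehat T_n^*)-f(\widehat T_n))$. For Hadamard differentiable $f$, see
\citet{Gill1989}, \citet[Theorem 3.9.11]{vdVW1996} and
\citet[Theorem 12.1]{Kosorok2008}.

Many functionals, among them distortion risk functionals, are differentiable
only with respect to a norm which is finite for the errors $\widehat T_n-\theta$
but not for $\theta$ itself. This led \citet{BZ2010} to quasi-Hadamard
differentiability. The corresponding delta-method for the bootstrap is
Theorem 3.1 of \citet{BZ2016a}. It is formulated for the open-ball
$\sigma$-algebra, with respect to which empirical distribution processes are
measurable. An almost sure version under uniform differentiability followed in
\citet{BZ2016b}.

The proof in \citet{BZ2016a} adapts the classical one. It derives an extended
continuous mapping theorem and, from it, a delta-method with a remainder that
vanishes in probability. It then proves joint convergence of $(X_n,Y_n)$,
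linearizes $f(\widehat T_n)$ and $f(\widehat T_n^*)$, and returns to conditional
laws. Two other routes are known in the Hadamard case. \citet{Gill1989} uses
almost sure representations. \citet{BK2019} reformulate bootstrap consistency as
joint convergence with two bootstrap replicates, to which the ordinary
delta-method can be applied. Each of these arguments thus rests on a
representation theorem, or on a joint limit theorem together with the ordinary
delta-method.

In this article we prove the theorem of \citet{BZ2016a} without these tools.
The argument is based on the following observation, which is
Lemma \ref{lem:transfer} below. Let $\mu$ be a law carried by a separable set
$\bE_0$. For random variables $W$ and $Z$ and a function $\psi$ with
$W\le c$ and $\psi\ge-c$,
\begin{equation}\label{eq:idea}
\begin{gathered}
  W\le\psi(u)+c\|Z-u\|\quad\text{for all }u\in\bE_0\\
  \Longrightarrow\qquad
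  \ex[W]\le\int\psi\,d\mu+c\,\dBL(\law\{Z\},\mu),
\end{gathered}
\end{equation}
where $\dBL$ is the bounded Lipschitz distance. No continuity of $\psi$ is
required. Quasi-Hadamard differentiability supplies inequalities of exactly the
form needed in \eqref{eq:idea}. One application, with $Z=X_n$, gives the
ordinary delta-method. Two successive applications, with $Z=Y_n$ for fixed data
and then with $Z=X_n$, give the delta-method for the bootstrap. Apart from basic
measure theory, we quote only the textbook fact that convergence in the bounded
Lipschitz distance implies weak convergence.

The devices we use are old. Implication \eqref{eq:idea} comes from the
Pasch--Hausdorff envelope, that is, from the extension formula of
\citet{McShane1934}, which is also the $c$-transform of Kantorovich duality
\citep[Chapter 5]{Villani2009}. Writing the bootstrap error as a difference of
two difference quotients at $\theta$ is part of the classical proofs. The
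closest argument known to us is in \citet[Section 2.2]{Kojevnikov2026}. There the
same envelope, with the same order of limits as below, yields a continuous
mapping theorem for probability kernels on Polish spaces under an asymptotic
uniform equicontinuity condition. Differentiability gives control only at the
individual points of $\bE_0$. Our contribution is to show that the one-sided
form \eqref{eq:idea} makes such control sufficient, and that iterating it
replaces joint convergence.

The article proceeds as follows. Section \ref{sec:def} fixes the setting.
Section \ref{sec:main} states the theorem and compares it with its original
form, and Section \ref{sec:app} specializes it to empirical distribution
functions. The proof is in Section \ref{sec:proof}. The two lemmas which it uses
are proved in Appendix \ref{sec:lemmas}.


\section{Basic definitions}\label{sec:def}

Throughout, $\bE$ is a subspace of a vector space $\V$ and carries a norm
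$\|\cdot\|$. We write $\cB^\circ$ for the $\sigma$-algebra generated by the open
balls of $\bE$, and $\cM_1^\circ$ for the set of probability measures on
$\cB^\circ$. As in \citet[Section 6]{Billingsley1999},
$\nu_n\Rightarrow^\circ\mu$ means that
$\int\varphi\,d\nu_n\to\int\varphi\,d\mu$ for all bounded, continuous and
$\cB^\circ$-measurable $\varphi:\bE\to\R$. The corresponding convergence of
random variables is denoted by $\leadsto^\circ$. Let $\BL_1^\circ$ consist of
the $\cB^\circ$-measurable functions $\varphi:\bE\to[-1,1]$ with
$|\varphi(x)-\varphi(y)|\le\|x-y\|$ for all $x,y$. The \emph{bounded Lipschitz
distance} on $\cM_1^\circ$ is
\[
  \dBL(\nu,\mu):=\sup_{\varphi\in\BL_1^\circ}
  \Big(\int\varphi\,d\nu-\int\varphi\,d\mu\Big)\in[0,2].
\]
Absolute values would make no difference here, since $\BL_1^\circ=-\BL_1^\circ$.

If $\bE_0\in\cB^\circ$ is separable, then each relatively open subset of $\bE_0$
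is the trace of a countable union of open balls. The trace of $\cB^\circ$ on
$\bE_0$ is therefore the Borel $\sigma$-algebra of $\bE_0$. Accordingly, we also
regard any $\mu\in\cM_1^\circ$ with $\mu[\bE_0]=1$ as a Borel measure on $\bE_0$.

Let $(\tE,\|\cdot\|_{\tE})$ be a separable normed space. Its open-ball
$\sigma$-algebra is the Borel $\sigma$-algebra $\widetilde\cB$, and we denote
the objects above by $\widetilde\BL_1$, $\tdBL$ and $\leadsto$. On $\tE$,
convergence in $\tdBL$ implies weak convergence
\citep[Theorem 11.3.3]{Dudley2002}. Fix a set $\V_f\subseteq\V$, a map
$f:\V_f\to\tE$ and a point $\theta\in\V_f$.

\begin{definition}\label{def:qhd}
{\bf (Quasi-Hadamard differentiability)}
Let $\bE_0\subseteq\bE$. We call $f$ \emph{quasi-Hadamard differentiable at
$\theta$ tangentially to $\bE_0\langle\bE\rangle$}, with derivative
$\dot f_\theta$, if $\dot f_\theta:\bE_0\to\tE$ is continuous and
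\[
  \frac{f(\theta+\varepsilon_kx_k)-f(\theta)}{\varepsilon_k}
  \longrightarrow\dot f_\theta(u)\qquad\text{in }\tE
\]
whenever $u\in\bE_0$, $x_k\in\bE$ and $\varepsilon_k>0$ satisfy
$\|x_k-u\|\to0$, $\varepsilon_k\to0$ and $\theta+\varepsilon_kx_k\in\V_f$ for
all $k$.
\end{definition}

The data are modelled by a probability space $(\Omega,\cF,\pr)$ and the
resampling by a second one, $(\Omega',\cF',\pr')$. Their product is denoted by
$(\overline\Omega,\overline\cF,\overline\pr)$. Consider maps
$\widehat T_n:\Omega\to\V_f$ and $\widehat T_n^*:\overline\Omega\to\V_f$, and
positive numbers $a_n\to\infty$. Viewing maps on $\Omega$ also as maps on
$\overline\Omega$, we put
\begin{align*}
  X_n&:=a_n(\widehat T_n-\theta), &
  U_n&:=a_n\big(f(\widehat T_n)-f(\theta)\big),\\
  Y_n&:=a_n(\widehat T_n^*-\widehat T_n), &
  U_n^*&:=a_n\big(f(\widehat T_n^*)-f(\widehat T_n)\big).
\end{align*}
When $Y_n$ is an $(\bE,\cB^\circ)$-valued random variable and $U_n^*$ is an
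$(\tE,\widetilde\cB)$-valued random variable, their conditional laws given the
data are
\[
  P_n(\omega,\cdot):=\pr'\circ Y_n(\omega,\cdot)^{-1}
  \qquad\text{and}\qquad
  \widetilde P_n(\omega,\cdot):=\pr'\circ U_n^*(\omega,\cdot)^{-1}.
\]
Both are probability kernels by Fubini's theorem. The outer probability
associated with $\pr$ is denoted by $\pr^{\mathsf{out}}$.


\section{The abstract delta-method for the bootstrap}\label{sec:main}

In the following theorem, conditions and assertions are labelled as in
\citet[Theorem 3.1]{BZ2016a}.

\begin{theorem}\label{thm:main}
{\bf (Delta-method for the bootstrap)}
Let $\bE_0\in\cB^\circ$ be a separable subspace of $\bE$. In the setting of
Section \ref{sec:def}, consider these conditions:
\begin{itemize}
\item[(a)] Each $X_n$ is $\bE$-valued and $(\cF,\cB^\circ)$-measurable, and
  $X_n\leadsto^\circ\xi$ for an $(\bE,\cB^\circ)$-valued random variable $\xi$
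  with values in $\bE_0$.
\item[(b)] Each $f(\widehat T_n)$ is $(\cF,\widetilde\cB)$-measurable.
\item[(c)] $f$ is quasi-Hadamard differentiable at $\theta$ tangentially to
  $\bE_0\langle\bE\rangle$, with derivative $\dot f_\theta$.
\item[(d)] $\dot f_\theta(u+v)=\dot f_\theta(u)+\dot f_\theta(v)$ for all
  $u,v\in\bE_0$.
\item[(e)] Each $f(\widehat T_n^*)$ is
  $(\overline\cF,\widetilde\cB)$-measurable.
\item[(f)] Each $Y_n$ is $\bE$-valued and
  $(\overline\cF,\cB^\circ)$-measurable, and
  \[
    P_n(\omega,\cdot)\Rightarrow^\circ\law\{\xi\}
    \qquad\text{for $\pr$-a.e.\ }\omega.
  \]
\item[(f')] Each $Y_n$ is $\bE$-valued and
  $(\overline\cF,\cB^\circ)$-measurable, and for every $\delta>0$
  \[
    \lim_{n\to\infty}\pr^{\mathsf{out}}\big[\big\{\omega:\,
    \dBL(P_n(\omega,\cdot),\law\{\xi\})\ge\delta\big\}\big]=0.
  \]
\end{itemize}
They have the following consequences:
\begin{itemize}
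\item[(i)] Under (a)--(c), the maps $U_n$ and $\dot f_\theta(\xi)$ are
  $(\tE,\widetilde\cB)$-valued random variables, and
  $U_n\leadsto\dot f_\theta(\xi)$.
\item[(ii)] Under (a)--(f), the map $U_n^*$ is
  $(\overline\cF,\widetilde\cB)$-measurable, and $(f(\widehat T_n^*))$ is a
  bootstrap version in probability of $(f(\widehat T_n))$. That is, for every
  $\delta>0$ the sets below belong to $\cF$ and
  \[
    \lim_{n\to\infty}\pr\big[\big\{\omega:\,
    \tdBL\big(\widetilde P_n(\omega,\cdot),\law\{\dot f_\theta(\xi)\}\big)
    \ge\delta\big\}\big]=0.
  \]
\item[(iii)] The conclusion of (ii) also holds under (a)--(e) and (f').
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} contains Theorem 3.1 of \citet{BZ2016a}. The conclusions
are the same, and the original hypotheses are stronger in two places. The
original condition (d) asks for a linear, $(\cB^\circ,\widetilde\cB)$-measurable
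extension of $\dot f_\theta$ to $\bE$ which is continuous at the points of
$\bE_0$. The original conditions (f) and (f') ask in addition that
$a_n(\widehat T_n^*-\theta)$ be $(\overline\cF,\cB^\circ)$-measurable.
Condition (d) cannot be omitted altogether, because the bootstrap may fail for
nonlinear derivatives; see \citet{Duembgen1993} and \citet{FS2019}.
\hfill$\Diamond$
\end{remark}

\begin{remark}\label{rem:f}
After their Theorem 3.1, \citet{BZ2016a} leave open whether (f) implies (f').
The difficulty is that $\omega\mapsto\dBL(P_n(\omega,\cdot),\law\{\xi\})$ might
not be measurable. Since $\xi$ takes its values in $\bE_0$,
Lemma \ref{lem:finite} shows that this map is measurable, and that it tends to
$0$ almost surely under (f). Hence (f) does imply (f'), and the outer
probability in (f') is an ordinary probability.
\hfill$\Diamond$
\end{remark}


\section{Application to plug-in estimators}\label{sec:app}

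This section is not used in the proof of Theorem \ref{thm:main}. Let $\bD$ be
the space of bounded c\`adl\`ag functions on $\R$, and let
$\phi:\R\to[1,\infty)$ be continuous. The functions $x\in\bD$ which vanish at
$\pm\infty$ and satisfy $\|x\|_\phi:=\sup_t|x(t)|\phi(t)<\infty$ form a normed
space $\bD_\phi$. Let $\bC$ be a separable subspace of $\bD_\phi$ belonging to
the open-ball $\sigma$-algebra. Let $\widehat F_n$ be the empirical distribution
function of $n$ random variables on $\Omega$ with distribution function $F$, and
let $\widehat F_n^*:\overline\Omega\to\bD$ be a resampled version with
measurable coordinates $\widehat F_n^*(t)$, $t\in\R$. Finally, let $f$ be a
real-valued map on a subset of $\bD$ which contains $F$ and all values of
$\widehat F_n$ and $\widehat F_n^*$.

\begin{corollary}\label{cor:edf}
Assume that $f(\widehat F_n)$ and $f(\widehat F_n^*)$ are measurable, and that:
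\begin{itemize}
\item[(a)] $a_n(\widehat F_n-F)$ is $\bD_\phi$-valued, and
  $a_n(\widehat F_n-F)\leadsto^\circ B$ for a $\bC$-valued random variable $B$.
\item[(b)] $a_n(\widehat F_n^*-\widehat F_n)$ is $\bD_\phi$-valued, and its
  conditional law converges to $\law\{B\}$ in the sense of condition (f) or (f')
  of Theorem \ref{thm:main}.
\item[(c)] $f$ is quasi-Hadamard differentiable at $F$ tangentially to
  $\bC\langle\bD_\phi\rangle$, with additive derivative $\dot f_F$.
\end{itemize}
Then $a_n(f(\widehat F_n)-f(F))\leadsto\dot f_F(B)$, and $(f(\widehat F_n^*))$
is a bootstrap version in probability of $(f(\widehat F_n))$.
\end{corollary}

\begin{proof}
By right-continuity, the supremum defining $\|\cdot\|_\phi$ may be taken over
rational $t$. So a $\bD_\phi$-valued map with measurable coordinates is
measurable for the open-ball $\sigma$-algebra. Now apply Theorem \ref{thm:main}
with $\V=\bD$, $\bE=\bD_\phi$, $\bE_0=\bC$ and $\tE=\R$.
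\end{proof}

\begin{example}
Under the assumptions of \citet[Example 4.6]{BZ2016a}, the distortion risk
functional with distortion function $g$ has the derivative
$\dot f_F(x)=\int g'(F(t))\,x(t)\,dt$, $x\in\bC$, which is plainly additive.
That example goes on to extend the derivative to $\bD_\phi$ and to check
continuity and measurability of the extension. These steps can now be skipped.
\hfill$\Diamond$
\end{example}


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $L:=\dot f_\theta$ and $\mu:=\law\{\xi\}$. As $\xi$ is a Borel random
element of $\bE_0$ and $L$ is continuous, $L(\xi)$ is measurable. We denote its
law by $\widetilde\mu$. Since $\tE$ is separable, $U_n$ is measurable under (b),
and $U_n^*$ is measurable under (b) and (e).

We first turn (c) into an inequality. Put
\[
  \bE_n:=\{x\in\bE:\,\theta+x/a_n\in\V_f\},\qquad
  h_n(x):=a_n\big(f(\theta+x/a_n)-f(\theta)\big),\quad x\in\bE_n,
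\]
and note that $0\in\bE_n$. The function $q(y):=\min\{\|y\|_{\tE},2\}$ on $\tE$
satisfies $q(y-z)\le q(y)+q(z)$, and $\varphi(y)\le\varphi(z)+q(y-z)$ for all
$\varphi\in\widetilde\BL_1$. For $m\in\N$ define $\rho_m:\bE_0\to[0,2]$ by
\[
  \rho_m(u):=\sup_{n\ge m}\,\sup_{x\in\bE_n}
  \Big(q\big(h_n(x)-L(u)\big)-m\|x-u\|\Big)^+.
\]
This is a supremum of continuous functions of $u$, so it is lower semicontinuous
and hence Borel measurable. By construction,
\begin{equation}\label{eq:basic}
  q\big(h_n(x)-L(u)\big)\le\rho_m(u)+m\|x-u\|
  \qquad\text{for }n\ge m,\ x\in\bE_n,\ u\in\bE_0.
\end{equation}
Moreover,
\begin{equation}\label{eq:rho}
  \lim_{m\to\infty}\rho_m(u)=0\qquad\text{for every }u\in\bE_0.
\end{equation}
Otherwise there are $\varepsilon>0$ and, for infinitely many $m$, some
$n_m\ge m$ and $x_m\in\bE_{n_m}$ with
$q(h_{n_m}(x_m)-L(u))>\varepsilon+m\|x_m-u\|$. As $q\le2$, this forces
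$\|x_m-u\|\le2/m$. Thus $x_m\to u$ and $1/a_{n_m}\to0$ along these $m$, while
$h_{n_m}(x_m)$ stays away from $L(u)$. This contradicts (c).

\medskip
(i): Let $n\ge m$ and $\varphi\in\widetilde\BL_1$. Since $X_n\in\bE_n$ and
$U_n=h_n(X_n)$, inequality \eqref{eq:basic} gives
\[
  \varphi(U_n)\le\varphi(L(u))+\rho_m(u)+m\|X_n-u\|
  \qquad\text{for all }u\in\bE_0.
\]
Apply Lemma \ref{lem:transfer} with $W=\varphi(U_n)$, $Z=X_n$,
$\psi=\varphi\circ L+\rho_m$ and $c=m$, and take the supremum over $\varphi$.
This yields
\[
  \tdBL(\law\{U_n\},\widetilde\mu)
  \le\int\rho_m\,d\mu+m\,\dBL(\law\{X_n\},\mu).
\]
As $n\to\infty$, the last term tends to $0$ by (a) and
Lemma \ref{lem:finite}(i). As $m\to\infty$, the integral tends to $0$ by
\eqref{eq:rho} and dominated convergence. Hence $U_n\leadsto L(\xi)$.

\medskip
(ii) and (iii): By Lemma \ref{lem:finite}(ii), applied to $\bE$ and to $\tE$,
\[
  \Delta_n(\omega):=\dBL(P_n(\omega,\cdot),\mu)
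  \qquad\text{and}\qquad
  \widetilde\Delta_n(\omega):=\tdBL(\widetilde P_n(\omega,\cdot),\widetilde\mu)
\]
are random variables on $\Omega$ with values in $[0,2]$. Under (f) we have
$\Delta_n\to0$ almost surely, by Lemma \ref{lem:finite}(i). Under (f') we have
$\Delta_n\to0$ in probability. In both cases $\ex[\Delta_n]\to0$. By Markov's
inequality it is enough to prove $\ex[\widetilde\Delta_n]\to0$.

Let $n\ge m$ and $\varphi\in\widetilde\BL_1$. Both $X_n$ and
$X_n+Y_n=a_n(\widehat T_n^*-\theta)$ lie in $\bE_n$. For all $u,v\in\bE_0$,
condition (d) gives
\[
  U_n^*-L(v)=\big(h_n(X_n+Y_n)-L(u+v)\big)-\big(h_n(X_n)-L(u)\big).
\]
Using \eqref{eq:basic} for each of the two brackets, we obtain everywhere on
$\overline\Omega$
\begin{equation}\label{eq:pointwise}
  \varphi(U_n^*)\le
  \Big\{\varphi(L(v))+\rho_m(u+v)+\rho_m(u)+2m\|X_n-u\|\Big\}+m\|Y_n-v\|.
\end{equation}

We integrate first over the resampling. Fix $\omega$ and $u$. Apply
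Lemma \ref{lem:transfer} on $\Omega'$ with $W=\varphi(U_n^*(\omega,\cdot))$,
$Z=Y_n(\omega,\cdot)$ and $c=m$, taking for $\psi(v)$ the expression in braces
in \eqref{eq:pointwise}. Then subtract $\int\varphi\,d\widetilde\mu$ and take
the supremum over $\varphi$. The result is
\begin{equation}\label{eq:conditional}
  \widetilde\Delta_n(\omega)-m\Delta_n(\omega)\le R_m(u)+2m\|X_n(\omega)-u\|
  \qquad\text{for all }\omega\in\Omega,\ u\in\bE_0,
\end{equation}
where
\[
  R_m(u):=\rho_m(u)+\int\rho_m(u+v)\,\mu[dv]\in[0,4].
\]
The map $(u,v)\mapsto\rho_m(u+v)$ is Borel measurable on $\bE_0\times\bE_0$, and
hence product measurable because $\bE_0$ is separable. So $R_m$ is Borel
measurable by Fubini's theorem.

We integrate next over the data. By \eqref{eq:conditional},
Lemma \ref{lem:transfer} applies on $\Omega$ with
$W=\widetilde\Delta_n-m\Delta_n\le2$, $Z=X_n$, $\psi=R_m$ and $c=2m$. It gives,
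for all $n\ge m$,
\begin{equation}\label{eq:bound}
  \ex[\widetilde\Delta_n]\le
  \int R_m\,d\mu+2m\,\dBL(\law\{X_n\},\mu)+m\,\ex[\Delta_n].
\end{equation}
The last two terms tend to $0$ as $n\to\infty$. By \eqref{eq:rho} and dominated
convergence, $R_m\to0$ pointwise on $\bE_0$, and then $\int R_m\,d\mu\to0$ as
$m\to\infty$. Hence $\ex[\widetilde\Delta_n]\to0$.
\qed


\appendix

\section{Lipschitz envelopes for the open-ball $\sigma$-algebra}
\label{sec:lemmas}

In this appendix $\bE$ is any normed space, $\bE_0\in\cB^\circ$ is separable,
and $\mu\in\cM_1^\circ$ satisfies $\mu[\bE_0]=1$. The case $\bE=\bE_0=\tE$ is
included. For a nonempty set $S\subseteq\bE_0$ and any function
$\psi:S\to[-1,\infty)$, define the envelope
\[
  \widehat\psi(x):=\min\Big\{1,\ \inf_{s\in S}\big(\psi(s)+\|x-s\|\big)\Big\},
  \qquad x\in\bE.
\]
It satisfies
\begin{equation}\label{eq:envelope}
  \widehat\psi\in\BL_1^\circ
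  \qquad\text{and}\qquad
  \widehat\psi\le\psi\ \text{ on }S.
\end{equation}
Only the measurability needs comment. The graph of $\psi$ lies in the separable
metric space $\bE_0\times\R$, so it has a countable dense subset. Restricting
the pairs $(s,\psi(s))$ to this subset does not change the infimum, and each map
$x\mapsto\|x-s\|$ is $\cB^\circ$-measurable.

\begin{lemma}\label{lem:transfer}
Let $Z$ be an $(\bE,\cB^\circ)$-valued random variable and $W$ a bounded real
random variable on the same probability space. Let $\psi:\bE_0\to\R$ be bounded
and Borel measurable, and let $c>0$. If $W\le c$, $\psi\ge-c$ and
\[
  W\le\psi(u)+c\|Z-u\|\qquad\text{everywhere, for all }u\in\bE_0,
\]
then $\ex[W]\le\int\psi\,d\mu+c\,\dBL(\law\{Z\},\mu)$.
\end{lemma}

\begin{proof}
Dividing $W$ and $\psi$ by $c$, we may assume $c=1$. The hypotheses then give
$W\le\widehat\psi(Z)$, and by \eqref{eq:envelope}
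\[
  \ex[\widehat\psi(Z)]
  \le\int\widehat\psi\,d\mu+\dBL(\law\{Z\},\mu)
  \le\int\psi\,d\mu+\dBL(\law\{Z\},\mu).\qedhere
\]
\end{proof}

Part (i) of the next lemma is classical; see
\citet[Section IV.3]{Pollard1984}. Part (ii) is known for separable $\bE$; see
\citet[Section 2]{BK2019}. The usual idea of approximating $\BL_1^\circ$ by a
finite class, carried out with envelopes, proves both parts at once.

\begin{lemma}\label{lem:finite}
\begin{itemize}
\item[(i)] If $\nu_n\Rightarrow^\circ\mu$, then $\dBL(\nu_n,\mu)\to0$.
\item[(ii)] If $P$ is a probability kernel from $(\Omega,\cF)$ to
  $(\bE,\cB^\circ)$, then $\omega\mapsto\dBL(P(\omega,\cdot),\mu)$ is
  $\cF$-measurable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. For a finite nonempty set $S\subseteq\bE_0$ put
$r_S(x):=\min\{1,\min_{s\in S}\|x-s\|\}$. Along the initial segments $S$ of a
dense sequence in $\bE_0$ we have $r_S\downarrow0$ on $\bE_0$. So we can fix $S$
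with $\int r_S\,d\mu\le\varepsilon$. Let $\Psi$ be the finite set of all
functions from $S$ to $\varepsilon\mathbb{Z}\cap[-1,1+\varepsilon]$.

Given $\varphi\in\BL_1^\circ$, choose $\psi\in\Psi$ with
$\varphi\le\psi\le\varphi+\varepsilon$ on $S$. For $x\in\bE$ and $s\in S$,
\[
  \varphi(x)\le\psi(s)+\|x-s\|\le\varphi(x)+\varepsilon+2\|x-s\|.
\]
Together with $|\varphi|\le1$ this gives
$\varphi\le\widehat\psi\le\varphi+\varepsilon+2r_S$. Integrate the first of
these two inequalities against an arbitrary $\nu\in\cM_1^\circ$ and the second
against $\mu$. Taking the supremum over $\varphi$ and using
\eqref{eq:envelope}, we obtain
\[
  0\le\dBL(\nu,\mu)-\max_{\psi\in\Psi}
  \Big(\int\widehat\psi\,d\nu-\int\widehat\psi\,d\mu\Big)\le3\varepsilon
  \qquad\text{for all }\nu\in\cM_1^\circ.
\]
For $\nu=\nu_n$ the maximum tends to $0$, which proves (i). For
$\nu=P(\omega,\cdot)$ the maximum is measurable in $\omega$. So the map in (ii)
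is a uniform limit of measurable maps.
\end{proof}


\begin{thebibliography}{99}

\bibitem[Beutner and Z\"ahle(2010)]{BZ2010}
Beutner, E. and Z\"ahle, H. (2010). A modified functional delta method and its
application to the estimation of risk functionals. \emph{Journal of Multivariate
Analysis} 101, 2452--2463.

\bibitem[Beutner and Z\"ahle(2016a)]{BZ2016a}
Beutner, E. and Z\"ahle, H. (2016a). Functional delta-method for the bootstrap
of quasi-Hadamard differentiable functionals. \emph{Electronic Journal of
Statistics} 10, 1181--1222. Numbering as in arXiv:1510.06207.

\bibitem[Beutner and Z\"ahle(2016b)]{BZ2016b}
Beutner, E. and Z\"ahle, H. (2016b). Functional delta-method for the bootstrap
of uniformly quasi-Hadamard differentiable functionals. arXiv:1609.05803.

\bibitem[Billingsley(1999)]{Billingsley1999}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed.
Wiley, New York.

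\bibitem[B\"ucher and Kojadinovic(2019)]{BK2019}
B\"ucher, A. and Kojadinovic, I. (2019). A note on conditional versus joint
unconditional weak convergence in bootstrap consistency results. \emph{Journal
of Theoretical Probability} 32, 1145--1165.

\bibitem[Dudley(2002)]{Dudley2002}
Dudley, R.M. (2002). \emph{Real Analysis and Probability}. Cambridge University
Press, Cambridge.

\bibitem[D\"umbgen(1993)]{Duembgen1993}
D\"umbgen, L. (1993). On nondifferentiable functions and the bootstrap.
\emph{Probability Theory and Related Fields} 95, 125--140.

\bibitem[Efron(1979)]{Efron1979}
Efron, B. (1979). Bootstrap methods: another look at the jackknife.
\emph{Annals of Statistics} 7, 1--26.

\bibitem[Fang and Santos(2019)]{FS2019}
Fang, Z. and Santos, A. (2019). Inference on directionally differentiable
functions. \emph{Review of Economic Studies} 86, 377--412.

\bibitem[Gill(1989)]{Gill1989}
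Gill, R.D. (1989). Non- and semi-parametric maximum likelihood estimators and
the von Mises method (Part 1). \emph{Scandinavian Journal of Statistics} 16,
97--128.

\bibitem[Kojevnikov(2026)]{Kojevnikov2026}
Kojevnikov, D. (2026). On the conditional consistency of the bootstrap.
arXiv:2611.02243.

\bibitem[Kosorok(2008)]{Kosorok2008}
Kosorok, M.R. (2008). \emph{Introduction to Empirical Processes and
Semiparametric Inference}. Springer, New York.

\bibitem[McShane(1934)]{McShane1934}
McShane, E.J. (1934). Extension of range of functions. \emph{Bulletin of the
American Mathematical Society} 40, 837--842.

\bibitem[Pollard(1984)]{Pollard1984}
Pollard, D. (1984). \emph{Convergence of Stochastic Processes}. Springer, New
York.

\bibitem[van der Vaart and Wellner(1996)]{vdVW1996}
van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and
Empirical Processes}. Springer, New York.

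\bibitem[Villani(2009)]{Villani2009}
Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer, Berlin.

\end{thebibliography}

\end{document}
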